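\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\Ric{\mathrm{Ric}}
\def\R{\mathbb R}
\def\Sph{\mathbb S}
\def\eps{\varepsilon}

\title{Optimal triviality theorems for ancient solutions of superlinear heat equations on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every Sobolev--subcritical exponent, we prove that the ancient solutions of $u_t=\Delta u+|u|^p$ are constant in space on all compact Riemannian manifolds and on all complete ones with nonnegative Ricci tensor. At the critical exponent this fails already on the round sphere.
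\end{abstract}

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq}
u_t=\Delta u+|u|^p,\qquad p>1,
\end{equation}
on an $n$--dimensional Riemannian manifold $(M,g)$. We adopt the terminology of Castorina and Mantegazza~\cite{CM}.

\begin{defn}
A solution of~\eqref{eq} is {\em ancient} when its domain is $M\times(-\infty,T)$, with $T\in\R$, and {\em eternal} when its domain is $M\times\R$. It is {\em trivial} when it depends only on time.
\end{defn}

Ancient solutions model the singularities of the equation, so one wants to know when they all come from the ODE $u'=|u|^p$. Theorem~1.2 of~\cite{CM} states that they do if $M$ is compact, $\Ric>0$ and $p<\frac{n(n+2)}{(n-1)^2}$. Let $p_S=\frac{n+2}{n-2}$ for $n\geq3$ and $p_S=+\infty$ for $n\leq2$. We prove the following.

\begin{thm}\label{main}
Let $1<p<p_S$ and assume that $(M,g)$ is either
\begin{itemize}
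\item[(i)] compact, with arbitrary curvature, or
\item[(ii)] complete, with $\Ric\geq0$.
\end{itemize}
Then every ancient solution of~\eqref{eq} is trivial. In particular, the only eternal solution is zero.
\end{thm}

Nothing is assumed on the sign or the growth of the solution, nor on the injectivity radius or the volume of balls. The range of exponents is optimal in case~(ii), since $\R^n$ carries positive static solutions for all $p\geq p_S$. We show that the threshold cannot be improved even in the class of manifolds considered in~\cite{CM}.

\begin{thm}\label{sharp}
If $n\geq3$ and $p=p_S$, equation~\eqref{eq} has a nontrivial ancient solution on the round sphere $\Sph^n$.
\end{thm}

For $M=\R^n$, Theorem~\ref{main} is the combination of the Liouville theorems of Merle and Zaag~\cite{MZ} and of Quittner~\cite{Q}. Castorina, Catino and Mantegazza~\cite{CCM} noted that Quittner's theorem extends the result of~\cite{CM} to $p<p_S$, still for compact manifolds with $\Ric>0$. Case~(ii) was conjectured in the introductions of~\cite{CMS} and~\cite{CCM}. Under its hypotheses, inequalities of Li--Yau type were known to give the monotonicity in time of ancient solutions, and the nonexistence of positive eternal ones, in smaller ranges of exponents~\cite{CCM,CDM}. For instance, Chen, Du and Ma~\cite{CDM} exclude eternal solutions for $n\geq3$ and $p<\frac{n+2+\sqrt{n^2+8n}}{2(n-1)}$. The full range is listed as open in~\cite{SW}, even for eternal solutions.

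The proofs in~\cite{MZ,Q} rest on the monotonicity formula of Giga and Kohn~\cite{GK}, which is not available under a bound on the Ricci tensor alone. Our substitute is the difference between the energy of $u(\cdot,t)$ and the least energy of a function lying below $u(\cdot,t)$. After a suitable localization, this quantity is nonnegative, nonincreasing and small in the far past. This forces $u_t\geq0$.

Section~\ref{decay} contains a universal estimate, which needs only a lower bound on the Ricci tensor. In Section~\ref{mono} we establish the new monotonicity formula, and in Section~\ref{triv} we deduce Theorem~\ref{main}. Theorem~\ref{sharp} is proved in Section~\ref{crit}.

\bigskip

{\em Manifolds are always smooth, connected, complete and without boundary, and solutions are classical. We write $|\cdot|$ for volume, $\fint$ for an average and $P_t$ for the heat semigroup. We set
$$
\beta=\frac1{p-1},\qquad m=\frac{2(p+1)}{p-1}=4\beta+2,
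$$
so that $p<p_S$ if and only if $m>n$. The only result we take from~\cite{CM} is that ancient solutions are nonnegative when the Ricci tensor is bounded below (Theorem~2.6 there).}

\section{Universal and decay estimates}\label{decay}

For $X=(x,t)$ let $Q_r(X)=B_r(x)\times(t-r^2,t+r^2)$ and $Q^-_r(X)=B_r(x)\times(t-r^2,t]$. The sets $Q_r(X)$ are the balls of the distance $d_*((x,t),(y,s))=\max\{d(x,y),|t-s|^{1/2}\}$. The equation is invariant under the scaling $(g,t,u)\mapsto(\ell^{-2}g,\ell^{-2}t,\ell^{2\beta}u)$.

We use three classical facts, valid when $\Ric\geq-r^{-2}$. They are the Bishop--Gromov inequality, the mean value inequality and a consequence of the lower bound for the Dirichlet heat kernel of a ball (see~\cite{LY} and~\cite[Chapter~5]{SC}).
\begin{itemize}
\item[(V)] $|B_{s'}(x)|\leq C(n)(s'/s)^n|B_s(x)|$ for $0<s\leq s'\leq10r$.
\item[(M)] If $f\geq0$ and $f_t\leq\Delta f+ar^{-2}f$ weakly in $Q_r^-(X)$, then $\sup_{Q^-_{r/2}(X)}f\leq C(n,a)\fint_{Q^-_r(X)}f$.
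\item[(H)] If $f\geq0$ and $f_t\geq\Delta f$ in $B_{2r}(x)\times[s,t]$, where $\theta r^2\leq t-s\leq r^2/\theta$, then
$\fint_{B_r(x)}f(\cdot,s)\leq C(n,\theta)\inf_{B_r(x)}f(\cdot,t)$.
\end{itemize}

In this section $1<p<p_S$, and constants depend only on $n$ and $p$ unless otherwise indicated. The idea of bounding $u$ by the dissipation $\iint u_t^2$ through the elliptic Liouville theorem comes from~\cite{Q}. The passage through superlevel sets is adapted from the work of Guo, Ouyang and Xie~\cite{GOX} in $\R^n$. As our manifolds may collapse, we replace their compactness arguments with a quantitative form of the integral estimate of Gidas and Spruck~\cite{GS}.

\begin{lem}\label{gs}
There are $K\geq4$ and $\eps>0$ with the following property. If $\Ric\geq-K^{-2}$ and $u$ solves~\eqref{eq} in $Q_K(x_0,0)$, with $0\leq u\leq2$ and $u(x_0,0)=1$, then
$$
\iint_{Q_K(x_0,0)}u_t^2\geq\eps|B_1(x_0)|.
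$$
\end{lem}

\begin{proof}
All balls are centered at $x_0$. By (M) there is $s\in(-1,0]$ with $\fint_{B_1}u(\cdot,s)\geq c$. Hence (H) and (V) give, for $t\in[1,2]$,
\begin{equation}\label{lower}
u\geq c_0\ \text{ in }B_1,\qquad u\geq c(K)>0\ \text{ in }B_{K/2},
\end{equation}
with $c_0>0$ independent of $K$. It suffices to prove $\int_{B_{K/2}}u_t^2\geq\eps|B_1|$ at each such time.

Let $n\leq2$. Let $\eta$ be equal to $1$ in $B_1$ and to $\bigl(1-\log d(x_0,\cdot)/\log(K/2)\bigr)_+$ elsewhere. By (V), $\int|\nabla\eta|^2\leq C|B_1|/\log K$. Multiplying the equation by $\eta^2/u$, we get
$$
c_0^{p-1}|B_1|\leq\int\eta^2u^{p-1}\leq\int\eta^2\frac{u_t}u+\int|\nabla\eta|^2\leq C(K)\int_{B_{K/2}}|u_t|+\frac{C|B_1|}{\log K}.
$$
We conclude by fixing $K$ large and using the Cauchy--Schwarz inequality.

Now let $n\geq3$, so that $m>3$. The function $v=u^{-(p-1)/2}$ satisfies
$$
\Delta v=P+v_t,\qquad\text{where}\quad P=\frac1v\Bigl(\frac m2|\nabla v|^2+\frac{p-1}2\Bigr).
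$$
Consider the vector field $Y=v^{1-m}\bigl(\nabla^2v(\nabla v)-\Delta v\,\nabla v+\frac{m-1}mP\,\nabla v\bigr)$. Bochner's formula and the identity $v\nabla P=m\nabla^2v(\nabla v)-P\nabla v$ give
$$
v^{m-1}\operatorname{div}Y=|\nabla^2v|^2-\frac{(\Delta v)^2}m+\Ric(\nabla v,\nabla v)+(m-1)v_t\Bigl(\frac{|\nabla v|^2}v-\frac{\Delta v}m\Bigr).
$$
Set $W=|\nabla^2v|^2+P^2$. Since $m>n$ and $|\nabla v|^2/v\leq P\leq\sqrt n|\nabla^2v|+|v_t|$, we have
$$
v^{m-1}\operatorname{div}Y\geq cW-Cv_t^2-K^{-2}|\nabla v|^2,\qquad|Y|\leq Cv^{1-m}|\nabla v|W^{1/2}.
$$
Take a Lipschitz cut--off function $\eta$ supported in $B_{K/2}$, equal to $1$ in $B_{K/4}$, with $|\nabla\eta|\leq C/K$. Integrating against $\eta^{m+1}$ and using Young's inequality,
$$
\int\eta^{m+1}v^{1-m}W\leq C\int\eta^{m+1}v^{1-m}v_t^2+CK^{-2}\int\eta^{m-1}v^{2-m}P.
$$
As $P\geq c/v$, for every $\theta>0$ there holds
\begin{align*}
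K^{-2}\eta^{m-1}v^{2-m}P&\leq\theta\eta^{m+1}v^{1-m}P^2+C_\theta K^{-4}(\eta/v)^{m-3}\\
&\leq2\theta\eta^{m+1}v^{1-m}P^2+C_\theta'K^{-m-1}.
\end{align*}
We absorb the first term and use~\eqref{lower} and (V), obtaining
$$
c|B_1|\leq\int\eta^{m+1}v^{1-m}P^2\leq C(K)\int_{B_{K/2}}u_t^2+CK^{n-m-1}|B_1|.
$$
Again it is enough to fix $K$ large.
\end{proof}

The upper bound on $u$ is removed by a doubling argument, as in~\cite{PQS}.

\begin{lem}\label{epsreg}
There are $K',\eps'>0$ with the following property. If $\Ric\geq-(K'\ell)^{-2}$ and $u\geq0$ is a bounded solution in $Q_{K'\ell}(X_0)$ with $u(X_0)\geq\ell^{-2\beta}$, then
$$
\fint_{Q_{K'\ell}(X_0)}u_t^2\geq\eps'\ell^{-m-2}.
$$
\end{lem}

\begin{proof}
Let $K'=K/(1-2^{-1/(2\beta)})$. Given $X_j=(x_j,t_j)$, define $\ell_j$ by $u(X_j)=\ell_j^{-2\beta}$ and, if possible, choose $X_{j+1}\in Q_{K\ell_j}(X_j)$ with $u(X_{j+1})>2u(X_j)$. Since $\ell_j\leq2^{-j/(2\beta)}\ell$, all these cylinders lie in $Q_{K'\ell}(X_0)$, so the process stops at some $j$. By Lemma~\ref{gs}, scaling, (V) and $m>n$,
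$$
\iint_{Q_{K\ell_j}(X_j)}u_t^2\geq\eps\ell_j^{-m}|B_{\ell_j}(x_j)|\geq c\,\ell_j^{n-m}\ell^{-n}|B_{K'\ell}(x_0)|\geq c\,\ell^{-m}|B_{K'\ell}(x_0)|.
$$
This is the claimed inequality.
\end{proof}

\begin{prop}\label{univ}
If $\Ric\geq-R^{-2}$ and $u\geq0$ solves~\eqref{eq} in $Q_R(X_0)$, with $1<p<p_S$, then $u(X_0)\leq C(n,p)R^{-2\beta}$.
\end{prop}

\begin{proof}
Set $\mathcal E(X,r)=r^{m+2}\fint_{Q_r(X)}u_t^2$ and suppose $Q_{3r}(X)\subset Q_{R/2}(X_0)$. If $\psi$ is a cut--off function in space--time, multiplying the equation by $u\psi^2$ and by $u_t\psi^2$ gives
\begin{align*}
\iint|\nabla u|^2\psi^2&\leq C\iint\bigl[u^{p+1}\psi^2+u^2(|\nabla\psi|^2+|\psi\psi_t|)\bigr],\\
\iint u_t^2\psi^2&\leq C\iint(|\nabla u|^2+u^{p+1})(|\nabla\psi|^2+|\psi\psi_t|).
\end{align*}
Since $r^{-2}u^2\leq u^{p+1}+r^{-m}$, it follows that
\begin{equation}\label{cacc}
\mathcal E(X,r)\leq C+Cr^m\fint_{Q_{2r}(X)}u^{p+1}.
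\end{equation}
Let $0<\delta\leq1/K'$ and $\lambda=\ell^{-2\beta}\geq\lambda_0=(\delta r)^{-2\beta}$, so that $\lambda^{2p}=\ell^{-m-2}$. We apply Lemma~\ref{epsreg} at every point of $Q_{2r}(X)$ where $u\geq\lambda$ and integrate over these points. By Fubini's theorem and (V),
$$
|\{u\geq\lambda\}\cap Q_{2r}(X)|\leq C\lambda^{-2p}\iint_{Q_{3r}(X)}u_t^2.
$$
Integration against $\lambda^p\,d\lambda$ yields $\fint_{Q_{2r}(X)}u^{p+1}\leq\lambda_0^{p+1}+C\lambda_0^{1-p}\fint_{Q_{3r}(X)}u_t^2$. Thus~\eqref{cacc} becomes
\begin{equation}\label{iter}
\mathcal E(X,r)\leq C\delta^{-m}+C\delta^2\mathcal E(X,3r).
\end{equation}
Let $\Sigma<+\infty$ be the supremum of $\mathcal E(X,r)$ over the pairs with $d_*(X,X_0)+2r\leq R/2$. For such a pair, cover $Q_r(X)$ with at most $C(n)$ cylinders $Q_{r/6}(X_i)$, where $X_i\in Q_r(X)$. The pairs $(X_i,r/2)$ compete in the supremum, so~\eqref{iter} gives $\Sigma\leq C\delta^{-m}+C\delta^2\Sigma$. Choosing $\delta$ small we find $\Sigma\leq C$, and in particular $\mathcal E(X_0,R/4)\leq C$.

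Finally, let $u(X_0)=\ell^{-2\beta}$. Either $K'\ell>R/4$, or Lemma~\ref{epsreg} and (V) give $\eps'\ell^{-m-2}\leq C(R/\ell)^{n+2}R^{-m-2}$, that is, $(R/\ell)^{m-n}\leq C$. In both cases $\ell\geq cR$.
\end{proof}

\begin{cor}\label{cordecay}
Let $\Ric\geq0$ and $1<p<p_S$. An ancient solution in $M\times(-\infty,T)$ is either identically zero or satisfies
\begin{equation}\label{typeI}
0<u(x,t)\leq C_0(T-t)^{-\beta},
\end{equation}
with $C_0=C_0(n,p)$.
\end{cor}

\begin{proof}
We know that $u\geq0$, and the upper bound is Proposition~\ref{univ} with $R^2=T-t$. If $u$ vanishes at a point, it vanishes at all earlier times by the strong maximum principle. It then vanishes at all later times, by the uniqueness of bounded solutions.
\end{proof}

\begin{rem}
Hyperbolic space carries positive static solutions for all $1<p<p_S$, see~\cite{MS}. Thus bounded geometry cannot replace $\Ric\geq0$, either here or in Theorem~\ref{main}\,(ii). In particular, the statements made under bounded geometry alone in~\cite[Proposition~3.6, Corollaries~3.7 and~3.8]{CM}, and in the conjecture of~\cite[Section~4]{CCM}, need a further hypothesis. We do not rely on them.
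\end{rem}

\section{Monotonicity}\label{mono}

In this section $p>1$ is arbitrary, and subcriticality is replaced by the condition
\begin{equation}\label{vol}
\liminf_{L\to+\infty}L^{-m}|B_L(x_0)|=0
\end{equation}
for some $x_0\in M$. If $\Ric\geq0$ and $p<p_S$, it holds by Bishop's inequality.

\begin{thm}\label{thmmono}
Let $\Ric\geq0$ and assume~\eqref{vol}. Every ancient solution satisfying~\eqref{typeI} for some constant $C_0$ has $u_t\geq0$.
\end{thm}

\begin{proof}
Write $\tau=T-t$ and $f=u_t$, so that $f_t=\Delta f+pu^{p-1}f$. Constants may depend on $n$, $p$ and $C_0$. Inequality~\eqref{cacc}, which holds for every $p>1$, and (M) applied to $|f|$, both with $r=\sqrt\tau/4$, give
\begin{equation}\label{fbound}
|f|+u^p\leq C\tau^{-\beta-1}.
\end{equation}
Moreover, $\nabla f$ is bounded on $M\times(-\infty,t_0]$ for every $t_0<T$. This follows from Duhamel's formula and the estimate $|\nabla P_s\varphi|\leq(2s)^{-1/2}\|\varphi\|_\infty$, valid when $\Ric\geq0$ (see~\cite[Section~4.7]{BGL}).

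\smallskip
{\em Step 1. The functional.} By~\cite[Theorem~6.33]{CC}, for every $r>0$ there is a smooth function $\chi_r:M\to[0,1]$, equal to $1$ in $B_r(x_0)$ and supported in $B_{2r}(x_0)$, with $r|\nabla\chi_r|+r^2|\Delta\chi_r|\leq C(n)$. Given $L>0$, let $\rho=c_n\sum_{j\geq0}2^{-j(n+1)}\chi_{2^jL}$, with $c_n$ chosen so that $\rho=1$ in $B_L(x_0)$. Since $\chi_{2r}=1$ on the support of $\chi_r$, we have
\begin{equation}\label{rho}
\rho>0,\qquad L|\nabla\rho|+L^2|\Delta\rho|\leq C\rho,\qquad\int_M\rho\leq C|B_L(x_0)|.
\end{equation}
Let $H$ be the Hilbert space of functions with $\int\rho(z^2+|\nabla z|^2)<+\infty$. By completeness of $M$, $C_c^\infty(M)$ is dense in $H$. For $z\in H$ with $z\geq0$ we define
$$
J_t(z)=\int_M\rho\Bigl(-fz-\frac12|\nabla z|^2+\Psi(u,z)-\frac V2z^2\Bigr),\qquad\mathcal G(t)=\sup_{z\geq0}J_t(z)\geq0,
$$
where
$$
\Psi(u,z)=\int_0^z\bigl(u^p-(u-s)_+^p\bigr)\,ds,\qquad V=V(t)=\frac1{L\sqrt\tau}.
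$$
(With $\rho=1$ and $V=0$, $J_t(z)$ would be the energy of $u$ minus the energy of $u-z$.) We set $h=\partial_z\Psi=u^p-(u-z)_+^p$ and note that
$$
0\leq h\leq\min\{u^p,pu^{p-1}z\},\qquad\partial_u\Psi=pu^{p-1}z-h.
$$
In particular,
\begin{equation}\label{coerc}
J_t(z)\leq\int\rho\Bigl(\frac{(|f|+u^p)^2}V-\frac V4z^2-\frac12|\nabla z|^2\Bigr).
\end{equation}
The term containing $\Psi$ is continuous in $L^1(\rho)$, and $H$ embeds compactly in $L^1(\rho)$ because $\rho$ is integrable. Hence the supremum is attained.

A maximizer $z$ solves an obstacle problem with zero obstacle and right hand side $f-h+Vz\in L^2_{\rm loc}$. By the regularity theory for this problem (see~\cite[Chapter~IV]{KS}), $z\in W^{2,2}_{\rm loc}$ and $\operatorname{div}(\rho\nabla z)=\rho(f-h+Vz)$ almost everywhere in $\Omega=\{z>0\}$. Almost everywhere outside $\Omega$, the quantities $z$, $h$, $\nabla z$ and $\nabla^2z$ vanish. Therefore
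\begin{equation}\label{EL}
\int\rho\langle\nabla z,\nabla\zeta\rangle=-\int\rho\,(f\mathbf 1_\Omega-h+Vz)\,\zeta\qquad\text{for every }\zeta\in H.
\end{equation}

{\em Step 2. There is $\delta>0$, independent of $L$, such that $\mathcal G$ is nonincreasing in $[T-\delta^2L^2,T)$.} For fixed $z$, the equation for $f$ gives
\begin{equation}\label{dJ}
\partial_tJ_t(z)=\int\langle\nabla f,\nabla(\rho z)\rangle-\int\rho hf-\frac{V'}2\int\rho z^2.
\end{equation}
This is immediate for $z$ with compact support. It extends to every nonnegative $z\in H$ by density, after integration in time, as $f$ and $\nabla f$ are bounded. By~\eqref{coerc}, the maximizers are bounded in $H$, locally uniformly in $t$. Hence~\eqref{dJ} shows that $\mathcal G$ is locally Lipschitz, and at each point of differentiability $\mathcal G'(t)=\partial_tJ_t(z)$, where $z$ is a maximizer at time $t$.

We insert~\eqref{EL} with $\zeta=f$ in~\eqref{dJ} and integrate the term $z\langle\nabla f,\nabla\rho\rangle$ by parts. The terms containing $h$ cancel, leaving
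\begin{equation}\label{monform}
\mathcal G'=-\int_\Omega\rho f^2-\int_\Omega f\bigl(\rho Vz+\langle\nabla\rho,\nabla z\rangle+z\Delta\rho\bigr)-\frac{V'}2\int\rho z^2.
\end{equation}
By~\eqref{rho} and Young's inequality,
$$
\mathcal G'\leq-\frac12\int_\Omega\rho f^2+\frac C{L^2}\int\rho|\nabla z|^2+\Bigl(CV^2+\frac C{L^4}-\frac{V'}2\Bigr)\int\rho z^2.
$$
On the other hand, \eqref{EL} with $\zeta=z$ and~\eqref{typeI} give
$$
\int\rho|\nabla z|^2\leq\int_\Omega\rho|f|z+\frac C\tau\int\rho z^2.
$$
Using Young's inequality once more, for $\tau\leq L^2$ we obtain
$$
\mathcal G'\leq\Bigl(CV^2+\frac C{L^4}+\frac C{L^2\tau}-\frac{V'}2\Bigr)\int\rho z^2\leq\frac1{L^2\tau}\Bigl(3C-\frac L{4\sqrt\tau}\Bigr)\int\rho z^2.
$$
This is nonpositive when $\sqrt\tau\leq\delta L$ and $\delta$ is small.

\smallskip
{\em Step 3. Conclusion.} Fix $t<T$. For large $L$, Step~2 and inequalities~\eqref{fbound}--\eqref{coerc} yield
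$$
\mathcal G(t)\leq\mathcal G(T-\delta^2L^2)\leq CL^2L^{-4\beta-4}|B_L(x_0)|=CL^{-m}|B_L(x_0)|.
$$
Let $L\to+\infty$ along a sequence given by~\eqref{vol}. Then $V(t)\to0$, and $\rho$ is eventually equal to $1$ on each compact set. Since $\Psi\geq0$, we get
$$
-\int fz-\frac12\int|\nabla z|^2\leq0\qquad\text{for every nonnegative }z\in C_c^\infty(M).
$$
Replacing $z$ with $\eps z$ and letting $\eps\to0$, we conclude that $f\geq0$.
\end{proof}

\section{Triviality}\label{triv}

We first improve the inequality $u_t\geq0$. The second half of the next proof uses a Li--Yau quantity~\cite{LY} of the kind studied in~\cite{CCM}. Because monotonicity is already known, no restriction on $p$ appears.

\begin{lem}\label{ly}
Let $\Ric\geq0$ and $p>1$. If an ancient solution satisfies~\eqref{typeI} and $u_t\geq0$, then $u_t\geq u^p$.
\end{lem}

\begin{proof}
Let $f=u_t$ and $\sigma>0$. We have $f_t\geq\Delta f$ everywhere, and $f_t\leq\Delta f+Cf/\sigma$ before time $t-\sigma$. So (M) and (H) give
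$$
f(x,t-\sigma)\leq C\fint_{Q^-_{\sqrt\sigma}(x,t-\sigma)}f\leq Cf(x,t),
$$
with $C$ independent of $\sigma$. It follows that $u(x,t)\leq C_0\sigma^{-\beta}+C\sigma f(x,t)$. Choosing $\sigma$ so that the first term on the right equals $u(x,t)/2$, we find $u_t\geq cu^p$ for some $c>0$.

Let $\phi=\log u$, $A=u^{p-1}$ and $\mathcal L=\partial_t-\Delta-2\langle\nabla\phi,\nabla\,\cdot\,\rangle$. From $\phi_t=\Delta\phi+|\nabla\phi|^2+A$ and Bochner's formula,
\begin{gather*}
\mathcal L\phi_t=(p-1)A\phi_t,\qquad\mathcal LA=(p-1)A^2-p(p-1)A|\nabla\phi|^2,\\
\mathcal L|\nabla\phi|^2\leq-\tfrac2n(\Delta\phi)^2+2(p-1)A|\nabla\phi|^2.
\end{gather*}
For $\Lambda>0$ set $F=F_\Lambda=|\nabla\phi|^2+A-(1+\Lambda)\phi_t$ and $Y=F+\Lambda\phi_t=-\Delta\phi$. As $\phi_t\geq cA$, on the set $\{F>0\}$ we have
$$
\mathcal LF\leq-\tfrac2nY^2+(p-1)AF\leq-\tfrac2nY^2+\gamma\phi_tF,\qquad\text{where }\gamma=(p-1)/c.
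$$
We claim that $F_\Lambda\leq0$ everywhere, provided that
\begin{equation}\label{cond}
n\gamma\phi_tF\leq Y^2\qquad\text{on }\{F>0\}.
\end{equation}
Fix $t_0<T$ and let $\psi=\chi_R^2(x)\vartheta^2(t)$, with $\chi_R$ as in Section~\ref{mono}. Here $0\leq\vartheta\leq1$, $|\vartheta'|\leq CR^{-2}$, $\vartheta=0$ for $t\leq t_0-2R^2$ and $\vartheta=1$ for $t\geq t_0-R^2$. At a positive maximum of $\psi F$ in $M\times(-\infty,t_0]$,
$$
0\leq\mathcal L(\psi F)\leq-\frac{\psi Y^2}n+\frac{CF}{R^2}+\frac{CF\sqrt\psi\,|\nabla\phi|}R.
$$
At that point $F\leq Y$ and $|\nabla\phi|^2\leq(1+1/\Lambda)Y$, hence $\psi F\leq\psi Y\leq C(n,\Lambda)R^{-2}$. Letting $R\to+\infty$ proves the claim.

Condition~\eqref{cond} holds if $\Lambda\geq n\gamma$. It also holds if $F_{\Lambda'}\leq0$ for some $\Lambda'\leq\Lambda+\Lambda^2/(n\gamma)$, because then $n\gamma\phi_tF\leq\Lambda^2\phi_t^2$. Therefore the infimum of the numbers $\Lambda>0$ with $F_\Lambda\leq0$ is zero, and $\phi_t\geq A$.
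\end{proof}

\begin{lem}\label{rigid}
Let $\Ric\geq0$ and $p>1$. If an ancient solution satisfies~\eqref{typeI} and $u_t\geq u^p$, it is trivial.
\end{lem}

\begin{proof}
Fix $t_0<T$ and work at times $t\leq t_0$. Let $U$ solve $U'=U^p$ with $U(t_0)=\sup u(\cdot,t_0)$, and set
$$
\omega(t)=\beta U(t)^{1-p},\qquad z=\beta u^{1-p}-\omega.
$$
Thus $\omega'=-1$ and $u(x,t)=U(t-z(x,t))$. We have $\inf z(\cdot,t_0)=0$ and $z_t=1-u_t/u^p\leq0$, so $z\geq0$. Moreover,
$$
z_t-\Delta z=-(\beta+1)\frac{|\nabla z|^2}{\omega+z}.
$$
Let $\omega_0=\omega(t_0)\leq\omega$ and $\varphi(z)=\omega_0^{-\beta}-(\omega_0+z)^{-\beta}\geq0$. Then
$$
(\partial_t-\Delta)\varphi(z)=(\beta+1)\varphi'(z)|\nabla z|^2\Bigl(\frac1{\omega_0+z}-\frac1{\omega+z}\Bigr)\geq0.
$$
Fix $x_0\in M$. For every $x\in M$ and $R\geq d(x,x_0)$, (H) and (V) give
$$
\fint_{B_R(x_0)}\varphi\bigl(z(\cdot,t_0-R^2)\bigr)\leq C(n)\varphi(z(x,t_0)).
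$$
The right hand side can be made arbitrarily small by the choice of $x$, so the left hand side tends to zero as $R\to+\infty$. Write $Q_R^-=Q_R^-(x_0,t_0)$. Since $z_t\leq0$, it follows that
\begin{equation}\label{dens}
\lim_{R\to+\infty}\frac{|\{z>\delta\}\cap Q_R^-|}{|Q_R^-|}=0\qquad\text{for every }\delta>0.
\end{equation}
Now consider $y=(U-u)/U^p$. The convexity of $U$ gives $0\leq y\leq z$, and the convexity of $s\mapsto s^p$ gives $y_t\leq\Delta y$. Let $\Sigma(R)=\sup_{Q_R^-}(y-\delta)_+$. By (M) and~\eqref{dens}, $\Sigma(R)\leq\Sigma(2R)/8$ for all large $R$. On the other hand, $y\leq U^{1-p}$, so $\Sigma(R)\leq CR^2$ for $R\geq1$. Iterating, we find $\Sigma\equiv0$. As $\delta$ is arbitrary, $u=U$ for $t\leq t_0$, and $t_0<T$ is arbitrary too.
\end{proof}

Theorem~\ref{thmmono} and the last two lemmas prove the following extension of the theorem of Merle and Zaag, in which the exponent is restricted only by the growth of volume.

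\begin{thm}\label{mz}
Let $\Ric\geq0$ and $p>1$, and assume~\eqref{vol}. Then every ancient solution satisfying~\eqref{typeI} for some constant $C_0$ is trivial.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
Case~(ii) follows from Corollary~\ref{cordecay} and Theorem~\ref{mz}.

In case~(i), choose $R>0$ with $\Ric\geq-R^{-2}$. We have $u\geq0$, and by Proposition~\ref{univ} $u$ is bounded for $t\leq T-R^2$. Its average $\bar u(t)$ over $M$ satisfies $\bar u'\geq\bar u^p$, so $\bar u(t)\to0$ as $t\to-\infty$. By (M), also $\max u(\cdot,t)\to0$. Let $\lambda_1$ be the first positive eigenvalue of $-\Delta$ and $I(t)=\int(u-\bar u)^2$. Then
$$
\tfrac12I'=-\int|\nabla u|^2+\int(u-\bar u)(u^p-\bar u^p)\leq\bigl(p\max u(\cdot,t)^{p-1}-\lambda_1\bigr)I.
$$
For very negative times $I$ is bounded and $I'\leq-\lambda_1I$, hence $I=0$ there. By Gronwall's lemma, $I\equiv0$.

Finally, an eternal solution is nonnegative and trivial, hence zero, as the positive solutions of the ODE blow up.
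\end{proof}

\section{The critical exponent}\label{crit}

Let now $M$ be the unit sphere $\Sph^n$ with $n\geq3$, and let $p=p_S$, $q=p+1$ and $a=n(n-2)/4$. Constants depend only on $n$, and $\|\cdot\|$ is the $L^2$ norm. We obtain the ancient solution as a limit of solutions issuing from more and more concentrated bubbles. Their amplitude is selected by shooting between the two sides of a potential well, in the spirit of~\cite{PS}. Ancient bubbling solutions in $\R^n$ were constructed by gluing methods in~\cite{SWZ}.

Let $r$ be the distance from the north pole $o$. The sharp Sobolev inequality~\cite{A} reads $\|\nabla w\|^2+a\|w\|^2\geq S\|w\|_{L^q}^2$. Equality holds for the functions
$$
U_b=\frac{\bigl(a(b^2-1)\bigr)^{(n-2)/4}}{(b-\cos r)^{(n-2)/2}},\qquad b>1.
$$
They satisfy $\Delta U_b-aU_b+U_b^p=0$ and $\int U_b^q=S^{n/2}$, and $\|U_b\|\to0$ as $b\to1$. For $w\in H^1(\Sph^n)$ we set
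\begin{gather*}
E(w)=\int\frac{|\nabla w|^2}2-\frac{|w|^q}q,\qquad D(w)=\frac{S^{n/2}}n-E(w),\\
\xi(w)=\int|w|^q-S^{n/2},\qquad N(w)=\|w\|.
\end{gather*}
The function $x\mapsto\frac S2x^{2/q}-\frac xq$ on $[0,+\infty)$ has maximum $S^{n/2}/n$ at $x=S^{n/2}$, and differs from this maximum by at most $C(x-S^{n/2})^2$. Hence
\begin{equation}\label{sob}
D(w)\leq C\xi(w)^2+\frac a2N(w)^2,\qquad D(sU_b)\geq\frac a2N(sU_b)^2\quad\text{for all }s>0.
\end{equation}
We call $u$ {\em admissible} if it is smooth, positive and a nonincreasing function of $r$ alone. For such $u$ we write $f=\Delta u+u^p$, and we note the identity
\begin{equation}\label{neh}
\int uf=2D(u)+\frac2n\xi(u).
\end{equation}

\begin{lem}\label{loj}
There is $\delta_0\in(0,1)$ such that every admissible $u$ with $N\leq1$ and $0\leq D\leq\delta_0$ satisfies $D\leq C(\|f\|^2+N^q)$.
\end{lem}

\begin{proof}
We may assume $\|f\|\leq1$. By~\eqref{neh}, $|\xi|\leq C(\|f\|+D)$. Thus $\int u^q\leq C$ and, by monotonicity, $r^2u^{p-1}\leq C$. Let $\mu$ be the value of $u$ on the equator and $w=u-\mu$. Then $\mu\leq CN$ and $\mu^p\leq C\int u^p=C\int f\leq C\|f\|$. The negative part $w_-$ vanishes on the northern hemisphere, and $\|\nabla w_-\|^2=\int w_-\Delta u\leq\int w_-f$. Poincar\'e's inequality then gives $\|w_-\|\leq C\|f\|$.

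Let $Z=\sin r\,\partial_rw+\frac{n-2}2\cos r\,w$. The covariant derivative of the field $\sin r\,\partial_r$ is $\cos r$ times the identity. Integration by parts therefore gives the following identity of Kazdan--Warner type~\cite{KW}:
$$
-\int fZ=\int\cos r\,\Bigl[aw^2+\frac{n-2}2\,\mu(u^p-\mu^p)\Bigr].
$$
On the southern hemisphere the integrand is at least $-aw_-^2$. On the northern one both factors are nonnegative and nonincreasing in $r$, so Chebyshev's integral inequality applies. We obtain
\begin{equation}\label{kw}
\|w\|^2+\mu\int(u^p-\mu^p)_+\leq C\|f\|\,\|Z\|+C\|f\|^2.
\end{equation}
To estimate $Z$, multiply $\Delta w=f-u^p$ by $w\sin^2r$ and use $u^p\sin^2r\leq C(|w|+\mu^p)$. This gives $\int\sin^2r\,|\nabla w|^2\leq C(\|w\|^2+\|f\|^2)$, so $\|Z\|\leq C(\|w\|+\|f\|)$. With $\Theta=\|f\|^2+N^q\leq2$, inequality~\eqref{kw} now yields $\|w\|^2+\mu\int u^p\leq C\Theta$.

Since $\bigl|u^q-|w|^q\bigr|\leq q\mu u^p+\mu^q$, both $|D(u)-D(w)|$ and $|\xi(u)-\xi(w)|$ are at most $C\Theta$. Applying~\eqref{sob} to $w$, we get
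$$
D(u)\leq C\xi(u)^2+C\Theta\leq CD(u)^2+C\Theta.
$$
The conclusion follows if $\delta_0$ is small.
\end{proof}

The solution with initial datum $sU_b$ stays admissible, by the maximum principle. It blows up at a finite time $T_*$, because $\bar u'\geq\bar u^p$. Along it $f=u_t$ and $\int f>0$, so
\begin{equation}\label{flow}
D'=\|f\|^2>0,\qquad|N'|\leq\|f\|.
\end{equation}

\begin{lem}\label{sturm}
For this solution, $u(o,t)\leq\max\{u(o,t'),u(o,t'')\}$ whenever $t'\leq t\leq t''$. Moreover, $D\to+\infty$ as $t\to T_*$.
\end{lem}

\begin{proof}
At time zero $f=sU_b\bigl(a-(1-s^{p-1})U_b^{p-1}\bigr)$, so every radius where $f<0$ is smaller than every radius where $f>0$. Suppose that $f(o,t_1)>0$ and that $f(\cdot,t_1)$ is negative somewhere. By the maximum principle, these two points are joined to $\{t=0\}$ by paths in the rectangle $[0,\pi]\times[0,t_1]$, along which $f>0$ and $f<0$ respectively. The paths would have to cross, which is impossible. Thus $f(o,t_1)>0$ implies $f\geq0$ at time $t_1$, and $f>0$ afterwards. This proves the first assertion.

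Since $u(o,t)$ is unbounded, such a time $t_1$ exists. Hence $f\geq\eps u^p$ at some later time, for some $\eps>0$. As in~\cite{FM}, this inequality persists, because $f-\eps u^p$ is a supersolution of the linearized equation. For $t$ near $T_*$ let $u(o,t)=\ell^{-2\beta}$. Then $u\leq\ell^{-2\beta}$ in $Q^-_\ell(o,t)$, so (M) and Jensen's inequality give
$$
\iint_{Q^-_\ell(o,t)}f^2\geq\eps^2\iint_{Q^-_\ell(o,t)}u^{2p}\geq c\,\eps^2\ell^{n-m}=c\,\eps^2.
$$
As $\ell\to0$ when $t\to T_*$, the function $f^2$ is not integrable up to $T_*$.
\end{proof}

\begin{lem}\label{shoot}
There is $C_1>0$ with the following property. For every small $\delta>0$ and every $b$ close enough to $1$, there is $s\in(0,C]$ with $D(sU_b)\leq\delta$ such that the solution starting from $sU_b$ satisfies
\begin{equation}\label{trap}
C_1^{-2}N^2\leq D\leq aN^2
\end{equation}
up to the time at which $D=\delta$.
\end{lem}

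\begin{proof}
We first prove the left inequality, for any $s$ and as long as $D\leq\delta$. Let $C_2$ be the constant of Lemma~\ref{loj} and $C_1=\sqrt{2/a}+2\sqrt{2C_2}$. Initially $N\leq\sqrt{2D/a}$, by~\eqref{sob}. While $N\leq2C_1\sqrt D$, and if $\delta$ is small, we have $N\leq1$ and $C_2N^q\leq D/2$, hence $D\leq2C_2\|f\|^2$. By~\eqref{flow}, $N'\leq2\sqrt{2C_2}\,(\sqrt D)'$. Thus $N\leq C_1\sqrt D$, and by continuity this bound persists.

Next, suppose that $D=aN^2\leq\delta$ at some time. By~\eqref{sob}, $|\xi|\geq cN$. Then~\eqref{neh} gives $\|f\|\geq c-2aN>2aN$, since $N\leq C_1\sqrt\delta$ is small. Hence
$$
(D-aN^2)'\geq\|f\|\bigl(\|f\|-2aN\bigr)>0.
$$
So, if $D<aN^2$ at the time when $D=\delta$, the same holds at all earlier times.

Take $b$ with $D(U_b)=\frac a2\|U_b\|^2<\delta$. Let $s_-<1<s_+$ be the values nearest to $1$ with $D(s_\pm U_b)=\delta$. They exist, with $0<s_-<s_+\leq C$, because $D(sU_b)\geq S^{n/2}(1/n-s^2/2+s^q/q)$. For $s\in[s_-,s_+]$ let $t_s$ be the time at which $D=\delta$. By~\eqref{flow} and Lemma~\ref{sturm}, it is well defined and continuous in $s$, and $t_{s_\pm}=0$. The value of $\xi$ at time $t_s$ is negative for $s=s_-$ and positive for $s=s_+$, so it vanishes for some $s$. For this $s$, \eqref{sob} gives $D\leq\frac a2N^2<aN^2$ at time $t_s$.
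\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Fix a small $\delta>0$ and let $b_k\to1$. Let $u_k$ be the solutions given by Lemma~\ref{shoot}, translated in time so that they start at $-T_k$ and $D=\delta$ at time $0$. For $-T_k\leq t'<t\leq0$, \eqref{flow} and~\eqref{trap} give
$$
N(t)-N(t')\leq\sqrt{(t-t')D(t)}\leq\sqrt{a(t-t')}\,N(t).
$$
So $N(t')\geq N(t)/2$ whenever $t-t'\leq1/(4a)$, and therefore $N(t)\geq c\sqrt\delta\,e^{Ct}$. Since $N(-T_k)\leq C\|U_{b_k}\|\to0$, we conclude that $T_k\to+\infty$.

Fix an integer $j\geq1$. For large $k$, by~\eqref{flow} there is $t_k\in[-j-1,-j]$ at which $\|\partial_tu_k\|^2\leq\delta$. Let $\varphi_k=u_k(\cdot,t_k)$. By~\eqref{neh}, $|\xi(\varphi_k)|\leq C\delta$, so $\varphi_k$ is bounded in $H^1$. Along a subsequence it converges weakly in $H^1$, strongly in $L^2$ and almost everywhere to a function $\varphi$ with $0<\|\varphi\|\leq C_1\sqrt\delta$.

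We claim that $\varphi_k\to\varphi$ in $L^q$. Test the equation with $\varphi_k-\varphi$ and use the Brezis--Lieb lemma~\cite{BL}. Along a subsequence, $\|\nabla(\varphi_k-\varphi)\|^2$ and $\int|\varphi_k-\varphi|^q$ then have a common limit $\nu$, and
$$
\int\varphi_k^q\to\int\varphi^q+\nu,\qquad E(\varphi_k)\to E(\varphi)+\frac\nu n.
$$
If $\nu>0$, the Sobolev inequality forces $\nu\geq S^{n/2}$. In that case $\int\varphi^q\leq C\delta$ and, by~\eqref{trap},
$$
0<C_1^{-2}\|\varphi\|^2\leq\lim_{k\to\infty}D(\varphi_k)\leq-E(\varphi).
$$
In particular $\|\nabla\varphi\|^2\leq\int\varphi^q$. As $\delta$ is small, the Sobolev inequality gives $\|\varphi\|_{L^q}\leq C\|\varphi\|$. Hence $\|\varphi\|^2\leq C\|\varphi\|^q$, which is impossible for small $\delta$. The claim follows, and the smallness required of $\delta$ does not depend on $j$.

We turn this into a pointwise bound with a device of Weissler~\cite{W}. The smoothing estimate for the heat semigroup reads $t\|P_t(|w|^p)\|_\infty^{1-1/p}\leq C\|w\|_{L^q}^{p-1}$ for $t\leq1$. By the claim, $\varphi_k$ is the sum of a uniformly bounded function and of one which is uniformly small in $L^q$. So there is $\sigma\in(0,1]$, independent of $k$, such that $2^pt\|P_t(\varphi_k^p)\|_\infty^{1-1/p}\leq1$ for $t\leq\sigma$. For such $t$, the function $W(t)=2\bigl(P_t(\varphi_k^p)\bigr)^{1/p}$ satisfies
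$$
P_t\varphi_k+\int_0^tP_{t-s}\bigl(W(s)^p\bigr)\,ds\leq\frac{W(t)}2+2^ptP_t(\varphi_k^p)\leq W(t).
$$
By comparison, $u_k(\cdot,t_k+\sigma)\leq W(\sigma)$, which is bounded independently of $k$.

We do this for every $j$ and pass to a diagonal subsequence. By Lemma~\ref{sturm}, the functions $u_k$ are then uniformly bounded on $\Sph^n\times[-j+1,-2]$, for each $j>3$. By parabolic estimates, a subsequence converges in $C^{2,1}_{\rm loc}$ to a solution $u\geq0$ in $\Sph^n\times(-\infty,-2)$. Its energy is at least $S^{n/2}/n-\delta>0$ at every time. Constant functions have nonpositive energy, so $u$ is not trivial.
\end{proof}

\begin{rem}
Taking products with $\Sph^k$, Theorem~\ref{sharp} gives compact $n$--dimensional counterexamples for all the exponents $p=\frac{k+2}{k-2}$ with $3\leq k\leq n$. We do not know whether compact manifolds can carry nontrivial ancient solutions for the other exponents $p>p_S$. When $\Ric\geq0$, Theorem~\ref{mz} shows that such solutions would have to violate~\eqref{typeI}.
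\end{rem}

\end{document}
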